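\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of existence and multiplicity\\ for the singular Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the $SU(3)$ Toda system with singular sources of both signs on a closed surface of positive genus, and give a short proof of Battaglia's existence theorem. The energy is bounded from below under finitely many explicit moment conditions, and it tends to $-\infty$ along a family of truncated logarithms. The two objects link, because an explicit map has Brouwer degree $\pm K_1!K_2!$. The argument needs no barycenter spaces, joins or homology. A variant of it gives Battaglia's generic multiplicity theorem.
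\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected Riemannian surface of unit area. The singular $SU(3)$ Toda system on $\Sigma$ consists of the two equations
\[
-\Delta u_i=2\rho_i\left(\frac{h_ie^{u_i}}{\int_\Sigma h_ie^{u_i}}-1\right)-\rho_{3-i}\left(\frac{h_{3-i}e^{u_{3-i}}}{\int_\Sigma h_{3-i}e^{u_{3-i}}}-1\right)-4\pi\sum_{j=1}^M\alpha_{ij}(\delta_{p_j}-1),\qquad i=1,2.
\]
The $h_i$ are smooth and positive, the $p_j$ are distinct points, $\rho_i>0$ and $\alpha_{ij}>-1$. The system describes ramified holomorphic curves in $\mathbb{CP}^2$ and non-abelian Chern--Simons vortices (see \cite{bat} for references).

The Dirac masses can be absorbed into the coefficients. Let $G_p$ be the zero-mean solution of $-\Delta G_p=\delta_p-1$. Adding $4\pi\sum_j\alpha_{ij}G_{p_j}$ to $u_i$ leads to
\begin{equation}\label{toda}
-\Delta u_i=2\rho_i(f_{i,u}-1)-\rho_{3-i}(f_{3-i,u}-1),\qquad f_{i,u}:=\frac{\wt h_ie^{u_i}}{\int_\Sigma\wt h_ie^{u_i}},\qquad i=1,2,
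\end{equation}
where $\wt h_i=h_ie^{-4\pi\sum_j\alpha_{ij}G_{p_j}}$ is comparable to $d(\cdot,p_j)^{2\alpha_{ij}}$ near $p_j$. This is the Euler--Lagrange system of
\[
J_\rho(u)=\|u\|^2-\rho_1\ell_1(u)-\rho_2\ell_2(u),
\]
where, with a bar denoting the average,
\[
\|u\|^2:=\frac13\int_\Sigma\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right),\qquad \ell_i(u):=\log\int_\Sigma\wt h_ie^{u_i-\overline{u_i}}.
\]

For each $i$, call $p_{i1},\dots,p_{iL_i}$ the points $p_j$ with $\alpha_{ij}<0$, and $\wt\alpha_{i1}\le\dots\le\wt\alpha_{iL_i}$ their coefficients. If there is none, we add to the $p_j$ a new point $p_{i1}$ with zero coefficients, and put $L_i=1$, $\wt\alpha_{i1}=0$. For an integer $K\ge0$ and $\cI\subset\{1,\dots,L_i\}$ set
\[
m_i(K,\cI):=K+\sum_{l\in\cI}(1+\wt\alpha_{il}).
\]
As in \cite{bat}, positive genus means $\chi(\Sigma)\le0$, and $\Sigma$ need not be orientable. Our purpose is a short proof of the following theorem of Battaglia.

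\begin{theorem}[\cite{bat}, Theorem 1.1]\label{ex}
Let $\chi(\Sigma)\le0$ and $\max\{\alpha_{1j},\alpha_{2j}\}\ge0$ for all $j$. There is a closed null set $\Lambda\subset\R_+^2$ with the following property. If $\rho\notin\Lambda$, and for each $i=1,2$ there are an integer $K=K_i\ge0$ and a set $\cI=\cI_i\subset\{2,\dots,L_i\}$ with
\begin{equation}\label{gap}
4\pi m_i(K,\cI)<\rho_i<4\pi m_i(K,\cI\cup\{1\}),
\end{equation}
then \eqref{toda} has a solution.
\end{theorem}

The method also counts solutions. Call a pair $(K,\cI)$ \emph{maximal} for the $i$-th component if it satisfies \eqref{gap} and
\begin{equation}\label{max}
\rho_i<4\pi m_i(K+1,\cI\setminus\{l\})\qquad\text{for all }l\in\cI.
\end{equation}

\begin{theorem}[\cite{bat}, Theorem 1.2]\label{mult}
Assume the hypotheses of Theorem \ref{ex}. For a set of data $(g,h_1,h_2)$ which is open and dense in the $C^2\times L^\infty\times L^\infty$ topology, the number of zero-mean solutions of \eqref{toda} is at least
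\begin{equation}\label{count}
\prod_{i=1}^2\ \sum_{(K,\cI)\text{ maximal for }i}\binom{K+|\cI|+\lfloor-\chi(\Sigma)/2\rfloor}{|\cI|+\lfloor-\chi(\Sigma)/2\rfloor}.
\end{equation}
\end{theorem}

For $\alpha_{ij}\ge0$, Theorem \ref{ex} is due to Battaglia, Jevnikar, Malchiodi and Ruiz \cite{bjmr}. The proof in \cite{bat} combines their scheme with the weighted barycenters of Carlotto and Malchiodi \cite{cm}. It maps low sub-levels of $J_\rho$ to the join of two barycenter spaces, by means of covering lemmas and a neighborhood retraction. It maps the join back by bubbles whose exponents vary near the singular points, and controls the composition by two-sided distance estimates. Finally, it estimates the homology of the barycenter spaces by a double induction which starts from a computation in \cite{bdm}.

Barycenter spaces are also the tool of the recent existence results \cite{ahwz,hjm} for related problems. In another direction, the Leray--Schauder degree of \eqref{toda} has been computed in \cite{llwyz} by blow-up analysis. That formula does not give Theorem \ref{ex}. For instance, the degree is zero if all $\alpha_{2j}=0$, $\rho_2<4\pi$, the numbers $1+\alpha_{1j}$ are $\frac15,\frac15,\frac15,\frac25$, and $\frac25<\frac{\rho_1}{4\pi}<\frac35$ (compare the examples in \cite{ahwz}).

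We do not describe the sub-levels at all. Give weight $1+\wt\alpha_{il}$ to $p_{il}$ and weight $1$ to every other point, take a maximal pair, and let $n=K+|\cI|$. Our test functions consist of $n+1$ bubbles, the lowest of which is switched off. The others have total weight less than $\rho_i/4\pi$, so the energy tends to $-\infty$. Against this family we set the constraint that $n$ moments of $f_{i,u}$, with disjoint supports, all equal $\frac1{n+1}$. This leaves some mass for one more point, which raises the weight above $\rho_i/4\pi$ and bounds the energy from below. The linking is proved by counting $K!$ zeros of the same sign for each component.

Several ingredients are borrowed. The weights come from \cite{cm}, and the maximal pairs from \cite{bat}. The two disjoint curves, and the way of coupling two scalar test functions, come from \cite{bjmr}. The truncated logarithms are Moser's \cite{mos}, the localization of the Moser--Trudinger inequality is that of Chen and Li \cite{cl}, and the flow is a form of Lucia's \cite{luc}. Improved inequalities under moment conditions go back to Aubin \cite{aub}, and Chang and Hang \cite{ch} derive them from the limit measure, as we do. For scalar equations, the center of mass and higher moments enter the min-max schemes of \cite{djlw} and \cite{barm}. What we add is the parametrization of Section \ref{s:test}, the moments of Section \ref{s:mom}, and the resulting degree count. Apart from textbook facts, we quote only the basic Moser--Trudinger inequality and the compactness of solutions. Both are external inputs in \cite{bat} as well.

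Section \ref{s:pre} collects the preliminaries. Sections \ref{s:test} and \ref{s:mom} construct the test functions and the constraint. Section \ref{s:deg} links them and completes the proof of Theorem \ref{ex}. Section \ref{s:mult} is needed only for Theorem \ref{mult}.

\section{Notation and preliminaries}\label{s:pre}

We work in the Hilbert space $\cH$ of pairs in $H^1(\Sigma)^2$ with zero averages, with norm $\|\cdot\|$. Any other pair is identified with the element of $\cH$ obtained by subtracting its averages. We regard $f_{i,u}$ as a probability measure and write $\T=\R/\mathbb Z$. The letter $C$ denotes positive constants which may change from line to line.

By Jensen's inequality, $\ell_i\ge-C$. Since $\wt h_i\in L^p$ for some $p>1$, Trudinger's embedding shows that $\ell_i$ is smooth on $\cH$ and that $\nabla\ell_i$ is a compact map. The two results we quote are the following.

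\begin{theorem}[\cite{batmal}, Theorem 1.1]\label{mt}
For any points $p_j$ and any coefficients $\alpha_{ij}>-1$ there is $C$ such that
\[
4\pi\sum_{i=1}^2\min\Big\{1,1+\min_j\alpha_{ij}\Big\}\,\ell_i(u)\le\|u\|^2+C\qquad\text{for all }u\in\cH.
\]
\end{theorem}

\begin{theorem}[\cite{batman}, Theorem 1.3, based on \cite{lwz}]\label{comp}
There are locally finite sets $\Lambda_1,\Lambda_2\subset\R_+$, depending only on the $\alpha_{ij}$, such that the solutions of \eqref{toda} form a compact subset of $\cH$ when each $\rho_i$ ranges in a compact subset of $\R_+\setminus\Lambda_i$.
\end{theorem}

As in \cite{bat}, we include in $\Lambda_i$ all positive numbers $4\pi m_i(K,\cI)$, and we set $\Lambda=(\Lambda_1\times\R_+)\cup(\R_+\times\Lambda_2)$. From now on the hypotheses of Theorem \ref{ex} are in force.

The first lemma replaces the Palais--Smale condition.

\begin{lemma}\label{flow}
If \eqref{toda} has no solution, there is a continuous flow $\eta_t$ on $\cH$ along which $J_\rho$ decreases, and such that $\max_{\eta_t(S)}J_\rho\to-\infty$ as $t\to+\infty$ for every compact $S\subset\cH$.
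\end{lemma}

\begin{proof}
Let $E_s=J_\rho+s\|\cdot\|^2=(1+s)J_{\rho/(1+s)}$. By Theorem \ref{comp} there is $\e>0$ such that no $E_s$ with $0\le s\le\e$ has a critical point. On each ball, $\|\nabla E_s\|$ is then bounded and bounded away from zero, uniformly in $s\in[0,\e]$. Indeed, a bounded sequence with $\nabla E_{s_\nu}(u_\nu)\to0$ would have a convergent subsequence, because the $\nabla\ell_i$ are compact.

Let $\eta_t$ be the flow of $-X$, where $X$ is the bounded smooth field
\begin{equation}\label{X}
X=\frac{\nabla E_0}{\|\nabla E_0\|}+\frac{\nabla E_\e}{\|\nabla E_\e\|}.
\end{equation}
For $s=0$ and $s=\e$ we have $\langle\nabla E_s,X\rangle=\frac12\|\nabla E_s\|\,\|X\|^2$, so both $J_\rho=E_0$ and $E_\e$ decrease. At each point, $X=(\|\nabla E_0\|^{-1}+\|\nabla E_\e\|^{-1})\nabla E_s$ for some $s\in[0,\e]$. Hence $\langle\nabla J_\rho,X\rangle$ has a positive lower bound on each ball.

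Fix $c\in\R$. As long as $J_\rho\ge c$, a trajectory starting in $S$ satisfies $\e\|u\|^2=E_\e(u)-J_\rho(u)\le\max_SE_\e-c$. It therefore stays in a fixed ball, and it passes below the level $c$ within a time depending only on $S$ and $c$.
\end{proof}

The genus is used only through the next lemma.

\begin{lemma}\label{curves}
There are a continuous map $\theta:\Sigma\to\T$, vanishing near all the $p_j$, and two disjoint loops $\gamma_1,\gamma_2:\T\to\Sigma\setminus\{p_1,\dots,p_M\}$ such that $\theta(\gamma_i(\tau))=\tau$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_0\#\Sigma'$, where $\Sigma_0$ is a torus or a Klein bottle. Thus $\Sigma_0$ is $[0,1]\times\mathbb S^1$ with the ends glued by the identity or by complex conjugation. Collapsing the summand $\Sigma'$ to the point $o=(0,\mathrm i)$ gives a map $\Pi:\Sigma\to\Sigma_0$ which is a homeomorphism over $\Sigma_0\setminus\{o\}$. Any finite set can be moved into a given disc by a homeomorphism of $\Sigma$, so we may assume that the $p_j$ are interior to $\Pi^{-1}(o)$. Let $\theta$ be the first coordinate of $\Pi$, and let the loops be $\tau\mapsto\Pi^{-1}(\tau,\pm1)$.
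\end{proof}

Fix $\delta>0$, smaller than the injectivity radius, such that the $2\delta$-neighborhoods of $\gamma_1,\gamma_2,p_1,\dots,p_M$ are pairwise disjoint and $\theta=0$ on each $B_{2\delta}(p_j)$.

\begin{lemma}\label{pair}
Each component has a maximal pair.
\end{lemma}

\begin{proof}
Among the finitely many pairs with $1\notin\cI$ and $4\pi m_i(K,\cI)<\rho_i$, take one with the largest $m_i(K,\cI)$. It satisfies \eqref{gap}, since some pair does. For $l\in\cI$ we have $m_i(K+1,\cI\setminus\{l\})>m_i(K,\cI)$, hence $4\pi m_i(K+1,\cI\setminus\{l\})\ge\rho_i$. Equality is impossible because $\rho_i\notin\Lambda_i$.
\end{proof}

Finally, define the weights $w_i(p_{il})=1+\wt\alpha_{il}$ and $w_i(x)=1$ at all other points. For $Y\subset\Sigma$ let $w_i(Y)=\sum_{x\in Y}w_i(x)\in[0,+\infty]$.

\section{Mapping a cylinder into sub-levels of $J_\rho$}\label{s:test}

Fix a maximal pair for each component. We drop the index $i$ when only one component is involved. Put
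\[
m=m_i(K,\cI),\qquad n=K+|\cI|,\qquad P_i=\T^K\times\R^n.
\]
To $\xi_i=(\tau,z)\in P_i$ we attach $n+1$ \emph{centers}:
\[
x_0=p_{i1},\qquad x_k=\gamma_i(\tau_k)\quad(1\le k\le K),\qquad\{x_{K+1},\dots,x_n\}=\{p_{il}:l\in\cI\}.
\]
Their weights $\omega_k=w_i(x_k)$ do not depend on $\xi_i$. Since $\omega_0=\min w_i$ and $\omega_1+\dots+\omega_n=m$,
\begin{equation}\label{omit}
\sum_{k\ne j}\omega_k\le m<\frac{\rho_i}{4\pi}\qquad\text{for every }j\in\{0,\dots,n\}.
\end{equation}
With $z_0=0$, define the \emph{heights} $a_k=z_k-\min_{0\le j\le n}z_j$, and let $A_i=\max_ka_k$. At least one height is zero, and $A_i$ is a proper function on $P_i$. Set
\[
b_k=\min\left\{a_k,\ 4\omega_k\log^+\frac{\delta}{d(\cdot,x_k)}\right\},\qquad v_i=\max_{0\le k\le n}b_k.
\]
For $\xi=(\xi_1,\xi_2)$ in $P:=P_1\times P_2$, the test function is
\[
\Phi(\xi)=(\Phi_1,\Phi_2)=\left(v_1-\frac{v_2}2,\ v_2-\frac{v_1}2\right).
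\]

\begin{theorem}\label{test}
The map $\Phi:P\to\cH$ is continuous, and
\begin{equation}\label{est}
\int_\Sigma\wt h_ie^{\Phi_i}\ge\frac{e^{A_i/2}}C,\qquad J_\rho(\Phi(\xi))\le C-\frac12\sum_{i=1}^2(\rho_i-4\pi m_i)A_i.
\end{equation}
In particular, $\{J_\rho\circ\Phi\ge c\}$ is compact for every $c\in\R$.
\end{theorem}

\begin{proof}
Along a convergent sequence of parameters, the functions $b_k$ are uniformly Lipschitz, and they and their gradients converge almost everywhere. So $b_k$, and hence $v_i$, depends continuously on $\xi$ in $H^1(\Sigma)$.

The function $b_k$ equals $a_k$ on the ball of radius $r_k=\delta e^{-a_k/(4\omega_k)}$ about $x_k$, and it vanishes outside $B_\delta(x_k)$. In polar coordinates,
\[
\int_\Sigma|\nabla b_k|^2\le32\pi\omega_k^2\log\frac\delta{r_k}+C=8\pi\omega_ka_k+C.
\]
We have $|\nabla v_i|^2\le\sum_k|\nabla b_k|^2$, and one height is zero. Thus \eqref{omit} gives
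\begin{equation}\label{dir}
\int_\Sigma|\nabla v_i|^2\le8\pi m_iA_i+C.
\end{equation}
No $p_j$ has two negative coefficients, so $v_1$ and $v_2$ have disjoint supports. Therefore
\[
\|\Phi(\xi)\|^2=\frac14\int_\Sigma\left(|\nabla v_1|^2+|\nabla v_2|^2\right)\le2\pi(m_1A_1+m_2A_2)+C.
\]

Now choose $k$ with $a_k=A_i$. On $B_{r_k}(x_k)$ we have $\Phi_i=A_i$ and $\wt h_i\ge C^{-1}d(\cdot,x_k)^{2\omega_k-2}$. Hence $\int_\Sigma\wt h_ie^{\Phi_i}\ge C^{-1}e^{A_i}r_k^{2\omega_k}\ge C^{-1}e^{A_i/2}$. The averages $\overline{v_i}$ are bounded because the logarithm is integrable. So $\ell_i(\Phi(\xi))\ge A_i/2-C$, and \eqref{est} follows.
\end{proof}

\section{Moment conditions and an improved Moser--Trudinger inequality}\label{s:mom}

For each component we define continuous functions $\zeta_1,\dots,\zeta_n$ on $\Sigma$. The function $\zeta_k$ is zero outside an open set $U_k$, and
\begin{equation}\label{zeta}
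\begin{aligned}
\zeta_k&=\tfrac12\left(1-e^{2\pi\mathrm iK\theta}\right)&&\text{on }U_k=\theta^{-1}\left(\left(\tfrac{k-1}K,\tfrac kK\right)\right)&&\text{if }k\le K,\\
\zeta_k&=1-d(\cdot,x_k)/\delta&&\text{on }U_k=B_\delta(x_k)&&\text{if }k>K.
\end{aligned}
\end{equation}
The sets $U_k$ are pairwise disjoint and do not contain $x_0$. For $k\le K$, the set $U_k$ contains no $p_j$, and the only positive real value of $\zeta_k$ is $1$. For a probability measure $\mu$ on $\Sigma$, put
\[
F_i(\mu)=\left(\int_\Sigma\zeta_k\,d\mu-\frac1{n+1}\right)_{k=1}^n\in\C^K\times\R^{n-K}.
\]
The target has the same real dimension as $P_i$. With $N=\dim P$ we obtain a continuous map
\[
\Psi:\cH\to\R^N,\qquad\Psi(u)=\big(F_1(f_{1,u}),F_2(f_{2,u})\big).
\]

\begin{theorem}\label{low}
$J_\rho$ is bounded from below on $\Psi^{-1}(0)$.
\end{theorem}

The reason is that the moment conditions force a heavy support.

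\begin{lemma}\label{heavy}
If $F_i(\mu)=0$, then $4\pi w_i(\supp\mu)>\rho_i$.
\end{lemma}

\begin{proof}
Each $U_k$ contains a point $y_k\in\supp\mu$, and $w_i(y_k)\ge\omega_k$. If $y_k\ne x_k$ for some $k>K$, then $w_i(\supp\mu)\ge m+1-\omega_k$, and \eqref{max} gives the claim. If $\supp\mu$ has a point other than $y_1,\dots,y_n$, then $w_i(\supp\mu)\ge m+\omega_0$, and \eqref{gap} gives the claim.

In the remaining case $\mu(\{y_k\})\zeta_k(y_k)=\frac1{n+1}$ for all $k$. Moreover $\zeta_k(y_k)=1$: for $k>K$ because $y_k=x_k$, and for $k\le K$ because this value is real and positive. Then $\mu(\Sigma)=\frac n{n+1}$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose that $J_\rho\to-\infty$ along a sequence in $\Psi^{-1}(0)$. Below, $u$ denotes a late term of this sequence, and constants do not depend on the term. We may assume that $f_{i,u}$ converges weakly to a probability measure $\mu_i$. Then $F_i(\mu_i)=0$. By Lemma \ref{heavy} there are finite sets $Y_i\subset\supp\mu_i$ and a number $q<1$ with $\rho_i\le4\pi q\,w_i(Y_i)$.

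Choose $r>0$ so that the balls $B_{2r}(x)$, $x\in Y_1\cup Y_2$, are disjoint and contain no $p_j$ except possibly their centers. Take smooth functions $0\le\psi_x\le1$, supported in $B_{2r}(x)$ and equal to $1$ on $B_r(x)$. Split $u=u'+u''$, where $u'$ is the projection on the eigenfunctions of $-\Delta$ with eigenvalue at most $\lambda$. Then $\|u'\|_{L^\infty}\le C_\lambda\|u\|$, $\|u''\|\le\|u\|$ and $\|u''\|_{L^2}\le C\lambda^{-1/2}\|u\|$. The $\psi_x$ have disjoint supports, so
\begin{equation}\label{cut}
\sum_x\|\psi_xu''\|^2=\Big\|\sum_x\psi_xu''\Big\|^2\le\big(\|u''\|+C\|u''\|_{L^2}\big)^2\le\big(1+C\lambda^{-1/2}\big)^2\|u\|^2,
\end{equation}
with $C$ independent of $\lambda$.

Define $\ell_i^x$ like $\ell_i$, with $d(\cdot,x)^{2w_i(x)-2}$ in place of $\wt h_i$. Let $x\in Y_i$. Then $\int_{B_r(x)}f_{i,u}\ge1/C$, since $x\in\supp\mu_i$, and $\wt h_i\le Cd(\cdot,x)^{2w_i(x)-2}$ on $B_r(x)$. The average of $\psi_xu_i''$ is at most $C\|u\|$. Hence
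\[
\ell_i(u)\le\log\int_{B_r(x)}\wt h_ie^{u_i}+C\le\ell_i^x(\psi_xu'')+C_\lambda\|u\|+C.
\]
Apply Theorem \ref{mt} to $\psi_xu''$, with the single singular point $x$ and the coefficients $w_i(x)-1\le0$. If $x\notin Y_i$, discard the $i$-th term by using $\ell_i^x\ge-C$. This gives
\[
4\pi\sum_{i:\,x\in Y_i}w_i(x)\ell_i(u)\le\|\psi_xu''\|^2+C_\lambda\|u\|+C.
\]
Sum over $x$, and use \eqref{cut} and $\ell_i\ge-C$:
\[
\sum_{i=1}^2\rho_i\ell_i(u)\le4\pi q\sum_{i=1}^2w_i(Y_i)\ell_i(u)+C\le q\big(1+C\lambda^{-1/2}\big)^2\|u\|^2+C_\lambda\|u\|+C.
\]
For a large fixed $\lambda$ the coefficient of $\|u\|^2$ is less than $1$. So $J_\rho$ is bounded from below along the sequence, a contradiction.
\end{proof}

\section{The degree of $\Psi\circ\Phi$ and the existence result}\label{s:deg}

A continuous map from the oriented $N$-manifold $P$ to $\R^N$ with compact zero set has a Brouwer degree at $0$. The degree is invariant under homotopies whose zeros stay in a compact set, and it vanishes if there is no zero. (If $N=0$, then $P$ is a point and the degree is $1$.)

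\begin{theorem}\label{degree}
$\deg(\Psi\circ\Phi)=\pm K_1!\,K_2!$.
\end{theorem}

We compare $f_{i,\Phi(\xi)}$ with the atomic measure
\[
\sigma_i(\xi_i)=\sum_{k=0}^nt_k\delta_{x_k},\qquad t_k=\frac{e^{z_k}}{e^{z_0}+\dots+e^{z_n}}.
\]
The two measures need not be close. It is enough that they concentrate on the same light set.

\begin{lemma}\label{homot}
Let $\mu_i^{s,\xi}=(1-s)f_{i,\Phi(\xi)}+s\sigma_i(\xi_i)$. The zeros of the maps $\xi\mapsto\big(F_1(\mu_1^{s,\xi}),F_2(\mu_2^{s,\xi})\big)$, $0\le s\le1$, lie in a compact subset of $P$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of zeros $(s,\xi)$ along which $A_i\to+\infty$ for some $i$. Pass to a subsequence such that, for this component, the centers converge, a fixed height $a_j$ is zero, and $\mu_i^{s,\xi}$ converges weakly to some $\mu$. Then $F_i(\mu)=0$.

Let $Y$ be the set of limits of the centers $x_k$ with $k\ne j$. Since $b_j=0$, the functions $\Phi_i\le v_i$ are eventually bounded from above on each compact subset of $\Sigma\setminus Y$. On the other hand $\int_\Sigma\wt h_ie^{\Phi_i}\to+\infty$ by \eqref{est}, and $t_j\le e^{-A_i}\to0$. Hence $\supp\mu\subset Y$. By \eqref{omit}, $4\pi w_i(Y)<\rho_i$, which contradicts Lemma \ref{heavy}.
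\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
By Lemma \ref{homot} and the product rule, it suffices to show that $F_i\circ\sigma_i$ has degree $\pm K!$ on $P_i$.

At a zero, each of the disjoint sets $U_1,\dots,U_n$ contains one of the centers $x_1,\dots,x_n$, hence exactly one. As in Lemma \ref{heavy}, $\zeta_k$ equals $1$ at that center. So the zeros are exactly the points where all $t_k=\frac1{n+1}$, that is $z=0$, and $\tau$ is a permutation of $\big(\frac{2k-1}{2K}\big)_{k=1}^K$.

Near the zero with $\tau_k=\frac{2k-1}{2K}$, use $(\tau,t_1,\dots,t_n)$ as coordinates. Up to additive constants, the components of $F_i\circ\sigma_i$ are
\[
\tfrac12t_k\left(1-e^{2\pi\mathrm iK\tau_k}\right)\quad(k\le K),\qquad t_k\quad(k>K).
\]
At the zero, the derivatives of the first expression in $t_k$ and $\tau_k$ are $1$ and $\frac{\pi\mathrm iK}{n+1}$. So this zero is non-degenerate. The other zeros are obtained from it by permuting the pairs $(\tau_k,z_k)$, $1\le k\le K$. Such a permutation leaves $\sigma_i$ unchanged. It also preserves the orientation of $P_i$, because it moves coordinates in pairs. Thus all $K!$ zeros have the same sign.
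\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
By Theorem \ref{low} there is $c\in\R$ with $J_\rho\ge c$ on $\Psi^{-1}(0)$. By Theorem \ref{test} the set $P^c=\{J_\rho\circ\Phi\ge c\}$ is compact. Suppose that \eqref{toda} has no solution, and let $\eta_t$ be the flow of Lemma \ref{flow}. Since $J_\rho$ decreases along the flow, the zeros of $\Psi\circ\eta_t\circ\Phi$ lie in $P^c$ for all $t\ge0$. By Theorem \ref{degree}, all these maps have non-zero degree. But for large $t$ we have $J_\rho<c$ on $\eta_t(\Phi(P^c))$, so $\Psi\circ\eta_t\circ\Phi$ has no zero. This is a contradiction.
\end{proof}

\section{The multiplicity result}\label{s:mult}

To prove Theorem \ref{mult} we distribute the moving centers among several curves.

Let $\mathfrak g=1+\lfloor-\chi(\Sigma)/2\rfloor$. Then $\Sigma$ is the connected sum of $\mathfrak g$ tori or Klein bottles with a sphere or projective plane $\Sigma'$, and we may assume that all the $p_j$ lie in $\Sigma'$. Apply the construction of Lemma \ref{curves} to each of the $\mathfrak g$ summands. Each component receives $\mathfrak g$ loops $\gamma$, each with a map $\theta_\gamma$ vanishing outside its summand.

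We also give the $i$-th component an arc in $\Sigma'$ from $p_{il}$ to $p_{i1}$, for each $l\ge2$. We choose all the arcs simple, geodesic near their initial points, disjoint except for common final points, and with no $p_j$ in their interiors. This is possible because trees do not disconnect a surface. For small $\delta$, parametrize the arc starting at $p_{il}$ by $\gamma:\R\to\Sigma$, with
\[
\gamma=p_{il}\text{ on }(-\infty,-1],\qquad d(\gamma(\tau),p_{il})=\delta(1+\tau)\text{ on }[-1,1],\qquad\gamma=p_{i1}\text{ on }[2,+\infty),
\]
so that neither $\gamma((1,+\infty))$ nor any other curve meets $B_{2\delta}(p_{il})$. Let $\theta_\gamma=d(\cdot,p_{il})/\delta$ mod $1$ on the annulus $\delta\le d(\cdot,p_{il})\le2\delta$, and $\theta_\gamma=0$ elsewhere.

For every curve of the $i$-th component, loop or arc, we now have $\theta_\gamma(\gamma(\tau))=\tau$ on $[0,1]$. The sets $\{\theta_\gamma\ne0\}$ are pairwise disjoint, and each meets the curves of the component only in $\gamma((0,1))$. For small $\delta$, the curves and points $p_{il}$ of the two components have disjoint $\delta$-neighborhoods, and $\wt h_i\ge1/C$ on the $i$-th one.

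A \emph{type} $\kappa$ assigns to each component a maximal pair $(K,\cI)$ and integers $K_\gamma\ge0$ with sum $K$. Here $\gamma$ runs over the $\mathfrak g$ loops and the $|\cI|$ arcs starting at the points $p_{il}$, $l\in\cI$; we put $K_\gamma=0$ for the other arcs. The number of types is exactly \eqref{count}. For each type we define $P_\kappa,\Phi_\kappa,\Psi_\kappa$ as before, with three changes.
\begin{itemize}
\item On each curve $\gamma$ there are $K_\gamma$ moving centers $x_k=\gamma(\tau_k)$, all with $\omega_k=1$. For an arc, $\tau_k$ ranges in $\R$.
\item All heights of a component are increased by $R=\max_k(|\tau_k|-2)^+$. The maximum is over its centers moving on arcs, and $R=0$ if there is none.
\item The functions $\zeta_1,\dots,\zeta_K$ are given by the first line of \eqref{zeta}, with $(\theta_\gamma,K_\gamma)$ in place of $(\theta,K)$, for each $\gamma$.
\end{itemize}

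\begin{lemma}\label{diag}
Theorems \ref{test} and \ref{low} hold for every type. If $\dim P_\kappa=\dim P_{\kappa'}$, then $\deg(\Psi_{\kappa'}\circ\Phi_\kappa)\ne0$ if and only if $\kappa=\kappa'$.
\end{lemma}

\begin{proof}
The properties listed after \eqref{zeta} still hold, so Section \ref{s:mom} is unchanged. The function $A_i$ is still proper. The only new case in Theorem \ref{test} is $R>0$, when no height vanishes. Then a moving center $x_j$ coincides with a fixed center $x_k$. As a function of $\log(\delta/d(\cdot,x_k))$, the maximum of $b_j$ and $b_k$ rises from $0$ to at most $A_i$ with slopes in $[0,4]$. Its Dirichlet integral is therefore at most $8\pi A_i+C$. So $\omega_k$ can be left out of the sum, and \eqref{dir} again follows from \eqref{omit}.

Lemma \ref{homot} holds with the measures of $\kappa$ and the moments of $\kappa'$. Indeed, if $R=0$ along the subsequence, the proof is the same, since every center has weight at most $\omega_k$. If $R>0$, take for $Y$ all the limit centers. Two of them coincide, so \eqref{omit} still applies.

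We are left with the moments of $\kappa'$ evaluated on the atomic measures of $\kappa$. At a zero, every set $U_k$ of $\kappa'$ contains a center of $\kappa$. This forces $\cI'\subset\cI$ and $K'_\gamma\le K_\gamma$ for both components and all $\gamma$. Since $\dim P_\kappa=\sum_i(2K_i+|\cI_i|)$, equality of the dimensions gives $\kappa=\kappa'$. In that case the proof of Theorem \ref{degree}, with permutations among the centers of each curve, gives the degree $\pm\prod_\gamma K_\gamma!$.
\end{proof}

Next we check that the weak Morse inequality holds without the Palais--Smale condition. Homology has rational coefficients.

\begin{lemma}\label{morse}
If all critical points of $J_\rho$ are non-degenerate, their number is at least $\dim H_*(\cH,\{J_\rho<c\})$ for every $c\in\R$.
\end{lemma}

\begin{proof}
By Theorem \ref{comp} there are finitely many critical points, and for small $\e$ those of all $E_s$, $0\le s\le\e$, lie in one ball. Near each critical point of $J_\rho$ take Morse coordinates, in which $J_\rho=\text{const}+|y_+|^2-|y_-|^2$ and $y_-$ is finite-dimensional. By a partition of unity, patch together the field $(y_+,-y_-)$ near these points, the field \eqref{X} outside a larger ball, and $\nabla J_\rho$ in between. The result is a bounded smooth field $\wt X$. As in Lemma \ref{flow}, $\langle\nabla J_\rho,\wt X\rangle$ has a positive lower bound on each closed bounded set without critical points. Along a trajectory of $-\wt X$, the function $E_\e$ is bounded from above, because it decreases outside a ball. So a trajectory on which $J_\rho$ is bounded from below stays bounded and accumulates at a critical point.

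Let $c_0=c$, let $c_1<\dots<c_\nu$ be the critical values above $c$, and let $c_{\nu+1}=+\infty$. Put $W_j=\{J_\rho<c_j\}$. For $j\le\nu$, let $O\subset W_{j+1}$ be the union of small disjoint boxes $\{|y_+|<r,\ |y_-|<2r\}$ around the critical points at level $c_j$. The set $W_j\cup O$ is open and positively invariant, and every trajectory starting in $W_{j+1}$ enters it. Hence each compact subset of $W_{j+1}$ is carried into it in finite time. It follows that $H_*(W_{j+1},W_j)$ is a quotient of $H_*(W_j\cup O,W_j)=H_*(O,O\cap W_j)$. Contracting $y_+$ turns each box into a disc relative to the punctured disc, so each box contributes dimension one. Summing over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Suppose first that all critical points are non-degenerate. Choose $c$ with $J_\rho\ge c$ on every $\Psi_\kappa^{-1}(0)$. Each $P_\kappa$ is the product of a torus and a Euclidean space. The restriction of $\Phi_\kappa$ to the torus times a large ball defines a class in $H_N(\cH,\{J_\rho<c\})$, where $N=\dim P_\kappa$. If also $\dim P_{\kappa'}=N$, then $\Psi_{\kappa'}$ sends this class to $\deg(\Psi_{\kappa'}\circ\Phi_\kappa)$ times the generator of $H_N(\R^N,\R^N\setminus\{0\})$. By Lemma \ref{diag} the classes are linearly independent. By Lemma \ref{morse} the number of solutions is at least \eqref{count}.

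Let $D$ be the set of data for which the number of non-degenerate solutions is at least \eqref{count}. By the standard estimates for Green functions, $\wt h_i$ depends continuously on the data in $L^p$ for some $p>1$. So $D$ is open, by the implicit function theorem.

Density follows from transversality, as for the scalar equation in \cite{dem}. Let $V=e^\Delta\cH$, normed so that $e^\Delta$ is an isometry. This is a separable Hilbert space of smooth pairs, dense in $\cH$ and continuously embedded in $\cH\cap L^\infty$. For $\phi\in V$, replace $h_i$ by $h_ie^{\phi_i}$; this does not change $\Lambda$. Then $u$ is critical for the new functional if and only if $U=u+\phi$ solves $\nabla J_\rho(U)=2\phi$, and the Hessian there is $J_\rho''(U)$. This operator is Fredholm of index zero and $V$ is dense, so $(U,\phi)\mapsto\nabla J_\rho(U)-2\phi$ is a submersion. The projection of its zero set to $V$ is Fredholm of index zero. Its regular values are the $\phi$ for which all critical points are non-degenerate. By the Sard--Smale theorem there are arbitrarily small such $\phi$, and by the first paragraph they give data in $D$.
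\end{proof}

\end{document}
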